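\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\row}[2]{#1\!:\!(#2)}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\emptyword}{\varnothing}

\title{A short proof that Thompson's groups are sofic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20F69, 20B30}
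\keywords{Thompson's group, sofic group, sofic approximation, prefix code}

\begin{document}

\begin{abstract}
Chaudkhari, Juschenko and Muliarchyk recently showed that Thompson's group $V$
is sofic. We give a short, self-contained proof of their theorem. It rests on
one operation, the exchange of two entries of a finite table, and it treats all
elements of $V$ at once. The quantitative form of the theorem follows as well,
with sofic approximations of smaller size.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's groups $F<T<V$ have served as test cases in group theory since 1965.
An element of $V$ cuts the Cantor space into finitely many cones and rearranges
them by changing their prefixes. All three groups are finitely presented and
contain infinite simple subgroups, see \cite{CFP}, so they cannot be
approximated by their finite quotients. Soficity asks for less, namely for
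permutations of a finite set that obey a given finite part of the
multiplication table at most points. It fails for some close relatives of $V$:
the Brin--Thompson groups $nV$ are not sofic for large $n$, by the work of Sauer
and Schesler and of Fournier-Facio \cite[Theorem~A.1]{SS}. For $V$ itself the
question was settled in October 2026 by Chaudkhari, Juschenko and Muliarchyk.
The purpose of this article is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CJM}}]\label{thm:main}
The group $V$ is sofic.
\end{theorem}

The following consequence is drawn in the same paper.

\begin{corollary}[{\cite[Corollary 1.2]{CJM}}]
Each of $F$, $T$ and $V$ is sofic and hyperlinear, and none of them is stable
in permutations.
\end{corollary}

\begin{proof}
Subgroups of sofic groups are sofic, and sofic groups are hyperlinear
\cite{ES}. A finitely presented group that is sofic and stable in permutations
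is residually finite \cite{GR}, so it has no infinite simple subgroup.
\end{proof}

The proof in \cite{CJM}, which is the only earlier one known to us, starts from
an action of a copy of $V$ on finite words that fixes the empty word. This
action is used to let two generators rewire finite rooted graphs. The relations
are then verified by following the depth of a graph, and the addresses of its
vertices, along a word in the generators. The argument is carried out for $F$
and then adapted to $V$. Our proof needs no action on words, no generators, no
addresses and no depth estimates. The relations hold because exchanges of
disjoint pairs of entries of a table commute.

\subsection{Outline of the argument}
Fix a large integer $n$. To a finite binary tree with leaf set $A$ we attach a
finite set $Z(A)$. Its elements are pairs of self-maps $L,R$ of an $n$-element
set, together with a family of distinct fixed points of $L$ indexed by $A$.
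A point can be chosen in about $n$ ways, and a random $L$ fixes it with
probability $1/n$. Hence $|Z(A)|$ is asymptotic to $n^{2n}$ for every $A$.

When two sibling leaves are contracted to their parent, we exchange one value
of $L$ with one value of $R$. This is injective, and iterating it gives an
injection $c_A$ from $Z(A)$ into the set $Z$ attached to the one-vertex tree.
By the count above, $c_A$ is almost onto. An element $g\in V$ that carries $A$
to $gA$ gives a bijection $g_*:Z(A)\to Z(gA)$, which merely reindexes the fixed
points. The sofic approximation is
\[
  g\longmapsto c_{gA}\,g_*\,c_A^{-1}.
\]

Several ingredients come from earlier work. The idea of rewiring a tree inside
a random pair of maps $(L,R)$, and of bounding the error by a collision
estimate, is due to \cite{CJM}; Remark~\ref{rem:rotation} compares the two
constructions. Passing from one operation on a pair of sibling leaves to an
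action of a Thompson group is the method of Jones \cite{J17,J18}, applied here
to injections that are almost onto. Our contractions implicitly match the
leaves of a tree with its internal vertices and one extra vertex, as in the
embedding of $V$ into the quasi-automorphism group of the binary tree by Bleak,
Matucci and Neunh\"offer \cite{BMN}. The exchange itself is the familiar linking
step for trees stored by child and sibling pointers, see for example
\cite{FSST}. Our contribution is the family of sets $Z(A)$, on which this step
is everywhere defined and almost bijective.

\subsection{Organization of the article}
Section~\ref{sec:prelim} fixes the definitions. In
Section~\ref{sec:construction} we construct the approximations and find sets on
which they are multiplicative and have no fixed points. In
Section~\ref{sec:count} we count these sets, which proves
Theorem~\ref{thm:main}, and then deduce the bounds for balls in Cayley graphs.

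\subsection{AI use statement}
The proof and the text of this article were produced by the AI model Claude.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Maps are composed from right to left, and $[n]=\{0,\ldots,n-1\}$. A \emph{word}
is a finite string of zeros and ones, and $\emptyword$ is the empty word. Let
$\cC=\{0,1\}^{\mathbb N}$. The \emph{cone} $a\cC$ is the set of sequences that
begin with the word $a$. It is an interval in the lexicographic order on $\cC$,
and its least point is $a0^\infty$.

\subsection{Sofic groups}
For permutations $\sigma,\tau$ of a nonempty finite set, $\dH(\sigma,\tau)$
denotes the proportion of points at which they differ.

\begin{definition}
Let $E$ be a finite subset of a group $G$ and let $\eps\in(0,1)$. An
\emph{$(E,\eps)$-sofic approximation} is a map $\varphi:G\to\Sym(Z)$, with $Z$
finite and nonempty and $\varphi(1)=\id$, such that
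\[
 \dH\bigl(\varphi(g)\varphi(h),\varphi(gh)\bigr)\le\eps\quad(g,h\in E),
 \qquad
 \dH\bigl(\varphi(g),\id\bigr)\ge1-\eps\quad(g\in E\setminus\{1\}).
\]
The group $G$ is \emph{sofic} if such a map exists for all $E$ and $\eps$.
\end{definition}

\subsection{Thompson's group \texorpdfstring{$V$}{V}}\label{sec:V}
This subsection is the usual description of $V$ by pairs of trees \cite{CFP}.

A \emph{code} is a finite set of words whose cones partition $\cC$.
Equivalently, it is the leaf set of a finite rooted binary tree. A code $B$
\emph{refines} a code $A$, written $B\ge A$, if every word of $B$ has a prefix
in $A$, that is, if the tree of $B$ contains the tree of $A$. The union of the
trees of any two codes $A$ and $B$ gives a common refinement $A\vee B$ with
$|A\vee B|\le|A|+|B|$. If $w0,w1\in B$, the \emph{contraction} of $B$ at $w$ is
the code
\[
  B/w=\bigl(B\setminus\{w0,w1\}\bigr)\cup\{w\}.
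\]
We have $B\ge A$ exactly when a sequence of contractions leads from $B$ to $A$.

\begin{definition}
A code $A$ is \emph{adapted} to a homeomorphism $g$ of $\cC$ if for each
$a\in A$ there is a word $g(a)$ with $g(a\xi)=g(a)\xi$ for all $\xi\in\cC$. The
homeomorphisms that have an adapted code form \emph{Thompson's group $V$}.
\end{definition}

If $A$ is adapted to $g$, then $a\mapsto g(a)$ is a bijection from $A$ onto a
code $gA$, which is adapted to $g^{-1}$. Every refinement of $A$ is also
adapted to $g$, with $g(au)=g(a)u$. The minimal words, in the prefix order, on
whose cones $g$ acts by a prefix replacement form an adapted code $A_g$, and
every adapted code refines $A_g$. We put $\|g\|=|A_g|$.

Given $g,h\in V$, the code $A=h^{-1}(hA_h\vee A_g)$ has the following
properties:
\begin{equation}\label{eq:common}
  A\text{ is adapted to }h,\qquad hA\text{ is adapted to }g,\qquad
  |A|\le\|g\|+\|h\|.
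\end{equation}
Such a code is adapted to $gh$, so $\|gh\|\le\|g\|+\|h\|$. Also
$\|g^{-1}\|=\|g\|$.

\section{Construction of sofic approximations for
\texorpdfstring{$V$}{V}}\label{sec:construction}

Fix an integer $n\ge1$. All sets and maps constructed below depend on it.

\subsection{The finite set attached to a code}

\begin{definition}
For a code $A$, let $Z(A)$ be the set of triples $(L,R,p)$ in which
$L,R:[n]\to[n]$ are maps, $p:A\to[n]$ is injective, and
\[
  L(p(a))=p(a)\qquad\text{for all }a\in A.
\]
We call $p(a)$ the \emph{pin} of $a$. We put $Z=Z(\{\emptyword\})$.
\end{definition}

As in \cite{CJM}, we view $(L,R)$ as a table whose $i$th row is written
$\row{i}{L(i),R(i)}$.

\subsection{The contraction maps}

\begin{definition}\label{def:contraction}
Let $B$ be a code containing $w0$ and $w1$. The map $c_w:Z(B)\to Z(B/w)$ is
defined as follows. Given $(L,R,p)\in Z(B)$, put $i=p(w0)$ and $j=p(w1)$.
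Exchange the entries $R(i)$ and $L(j)$,
\begin{equation}\label{eq:swap}
  \bigl(\row{i}{i,s},\ \row{j}{j,t}\bigr)\longmapsto
  \bigl(\row{i}{i,j},\ \row{j}{s,t}\bigr),
\end{equation}
and give $w$ the pin $i$. Keep all other rows, and the pins of all other words.
\end{definition}

The map $L$ can change only at $j$, which is no longer a pin. So the result
does lie in $Z(B/w)$.

\begin{lemma}\label{lem:contraction}
Let $B\ge A$. Composing the maps $c_w$ along a sequence of contractions from
$B$ to $A$ gives a map $c_{A,B}:Z(B)\to Z(A)$ with the following properties.
\begin{enumerate}
\item It does not depend on the sequence.
\item It is injective.
\item For $z\in Z(B)$ and $a\in A$, the pin of $a$ in $c_{A,B}(z)$ is the pin
in $z$ of the unique word of $B$ of the form $a0^m$, $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $|B|-|A|$, starting from $c_{A,A}=\id$. Suppose that two
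sequences begin with the contractions at $v$ and at $w$. If $v=w$, the
induction hypothesis applies to $B/w$. Otherwise $v0,v1,w0,w1$ are four
distinct words of $B$, so they have four distinct pins. The two contractions
therefore involve disjoint pairs of words and disjoint pairs of rows, and
$c_wc_v=c_vc_w$. Neither $v$ nor $w$ is an internal vertex of the tree of $A$,
so $D=(B/v)/w$ refines $A$. By the induction hypothesis for $B/v$ and $B/w$,
the two compositions are $c_{A,D}c_wc_v$ and $c_{A,D}c_vc_w$, which are equal.

(2) From $c_w(z)$ we read off $i$ as the pin of $w$, and then $j$ as the second
entry of row $i$. Undoing the exchange \eqref{eq:swap} recovers $z$.

(3) Each contraction passes the pin of $w0$ to $w$ and keeps the pins of the
words that remain.
\end{proof}

For a code $A$ we abbreviate $c_{\{\emptyword\},A}$ to $c_A$. Thus
$c_A:Z(A)\to Z$ is an injection, and
\begin{equation}\label{eq:chain}
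  c_B=c_A\,c_{A,B}\qquad(B\ge A).
\end{equation}

\subsection{The permutations \texorpdfstring{$\varphi_n(g)$}{phi(g)}}
If $A$ is adapted to $g\in V$, let $g_*:Z(A)\to Z(gA)$ be the bijection that
keeps the table and passes the pin of each $a\in A$ to $g(a)$. Then
\begin{equation}\label{eq:equivariant}
  g_*\,c_{A,B}=c_{gA,gB}\,g_*\qquad(B\ge A).
\end{equation}
Indeed, all codes between $A$ and $B$ are adapted to $g$, so it is enough to
treat the case $A=B/w$. There $g(w0)=g(w)0$ and $g(w1)=g(w)1$, so the two sides
exchange the same two entries and assign the same pins.

\begin{definition}\label{def:phi}
Let $g\in V$ and $A=A_g$. Both $c_A$ and $c_{gA}\,g_*$ are injections of $Z(A)$
into the finite set $Z$. We let $\varphi_n(g)$ be any permutation of $Z$ such
that
\begin{equation}\label{eq:phi}
  \varphi_n(g)\,c_A=c_{gA}\,g_*.
\end{equation}
\end{definition}

For $g=1$ we have $A_g=\{\emptyword\}$, so $\varphi_n(1)=\id$.

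\begin{proposition}\label{prop:key}
Let $g,h\in V$.
\begin{enumerate}
\item The identity \eqref{eq:phi} holds for every code adapted to $g$.
\item If $A$ is adapted to $h$ and $hA$ is adapted to $g$, then
$\varphi_n(g)\varphi_n(h)$ and $\varphi_n(gh)$ agree on the image of $c_A$.
\item If $g\ne1$ and $B=A_g\vee gA_g$, then $\varphi_n(g)$ fixes no point in the
image of $c_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An adapted code $B$ refines $A=A_g$. By \eqref{eq:chain}, \eqref{eq:phi}
and \eqref{eq:equivariant},
\[
  \varphi_n(g)\,c_B=\varphi_n(g)\,c_A\,c_{A,B}=c_{gA}\,g_*\,c_{A,B}
  =c_{gA}\,c_{gA,gB}\,g_*=c_{gB}\,g_*.
\]

(2) We have $g_*h_*=(gh)_*$ on $Z(A)$, so three applications of (1) give
\[
  \varphi_n(g)\varphi_n(h)\,c_A=\varphi_n(g)\,c_{hA}\,h_*
  =c_{ghA}\,g_*h_*=\varphi_n(gh)\,c_A.
\]

(3) Put $A=A_g$, and suppose that $\varphi_n(g)$ fixes $c_B(z)$ for some
$z\in Z(B)$. Then
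\[
  c_{gA}\,g_*\,c_{A,B}(z)=\varphi_n(g)\,c_B(z)=c_B(z)=c_{gA}\,c_{gA,B}(z).
\]
Since $c_{gA}$ is injective, $g_*\,c_{A,B}(z)=c_{gA,B}(z)$. For $a\in A$,
compare the pins of $g(a)$ on the two sides. By
Lemma~\ref{lem:contraction}(3), they are the pins in $z$ of words $a0^m$ and
$g(a)0^{m'}$ of $B$. Distinct words have distinct pins, so $a0^m=g(a)0^{m'}$.
Hence $a\cC$ and $g(a)\cC$ have the same least point, for every $a\in A$.
In a partition of $\cC$ into cones, each cone runs from its least point up to
the next least point, or to the end of $\cC$. Applying this to the partitions
given by $A$ and $gA$, we get $a\cC=g(a)\cC$ for all $a\in A$. Thus $g=1$, a
contradiction.
\end{proof}

\begin{remark}\label{rem:rotation}
Let $x\in F$ be the element that carries $(0,10,11)$ to $(00,01,1)$. Give these
three words the pins $i,j,k$, with rows $\row{i}{i,s}$, $\row{j}{j,t}$,
$\row{k}{k,u}$. Contracting along the two trees shows that $\varphi_n(x)$ acts by
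\[
  \bigl(\row{i}{i,j},\ \row{j}{s,k},\ \row{k}{t,u}\bigr)\longmapsto
  \bigl(\row{i}{i,k},\ \row{k}{j,u},\ \row{j}{s,t}\bigr).
\]
This is the rotation of a binary tree whose root is stored in the entry $R(i)$.
The permutation $X_n$ of \cite[Definition~4.5]{CJM} performs the same rotation
with the root held at the vertex $0$.
\end{remark}

\section{Counting \texorpdfstring{$Z(A)$}{Z(A)} and the proof of
Theorem~\ref{thm:main}}\label{sec:count}

\begin{lemma}\label{lem:count}
We have $|Z|=n^{2n}$. For every code $A$, the proportion of points of $Z$
outside the image of $c_A$ is at most $|A|^2/(2n)$.
\end{lemma}

\begin{proof}
Let $k=|A|$. For each injection $p:A\to[n]$ there are $n^{n-k}$ choices of $L$
and $n^n$ choices of $R$. So $|Z(A)|/n^{2n}$ is the probability that a uniformly
random map $A\to[n]$ is injective. This is $1$ for $k=1$, and at least
$1-\binom k2/n$ in general. Since $c_A$ is injective, the lemma follows.
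\end{proof}

The next statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:quantitative}
For all $n\ge1$ and $g,h\in V$, the map $\varphi_n:V\to\Sym(Z)$ satisfies
\begin{align*}
  \dH\bigl(\varphi_n(g)\varphi_n(h),\varphi_n(gh)\bigr)
    &\le\frac{(\|g\|+\|h\|)^2}{2n},\\
  \dH\bigl(\varphi_n(g),\id\bigr)&\ge1-\frac{2\|g\|^2}{n}\qquad\text{if }g\ne1.
\end{align*}
In particular, $\varphi_n$ is an $(E,\eps)$-sofic approximation as soon as
$n\ge2\|g\|^2/\eps$ for all $g\in E$.
\end{theorem}

\begin{proof}
For the first bound, apply Proposition~\ref{prop:key}(2) and
Lemma~\ref{lem:count} to the code in \eqref{eq:common}. For the second, apply
Proposition~\ref{prop:key}(3) and Lemma~\ref{lem:count} to $A_g\vee gA_g$, which
has at most $2\|g\|$ words.
\end{proof}

It remains to express these bounds in the terms used in \cite{CJM}. Let $G\le V$
be generated by a nonempty finite set $S$. Its Cayley graph has an edge labeled
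$s$ from $g$ to $sg$ for each $g\in G$ and $s\in S$. Let $E_r$ be the ball of
radius $r$ about $1$. A finite directed graph with edges labeled by $S$ is an
\emph{$(r,\eps)$-marked approximation} to $G$ if, for a proportion at least
$1-\eps$ of its vertices, the ball of radius $r$ about the vertex is isomorphic
to $E_r$ as a rooted labeled graph.

\begin{corollary}\label{cor:balls}
Let $k=\max_{s\in S}\|s\|$, let $r\ge1$ be an integer, and let $\eps\in(0,1)$.
\begin{enumerate}
\item If $n\ge2k^2r^2/\eps$, then $\varphi_n$ is an $(E_r,\eps)$-sofic
approximation.
\item If $n\ge13k^2(r+1)^2|E_{r+1}|^2/\eps$, then the graph on $Z$ with an edge
labeled $s$ from $z$ to $\varphi_n(s)z$, for each $z\in Z$ and $s\in S$, is an
$(r,\eps)$-marked approximation to $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\|g\|\le kr$ for $g\in E_r$, which gives (1).

For (2), put $K=k(r+1)$. Call $z\in Z$ \emph{bad} for a pair $g,h\in E_{r+1}$ if
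$\varphi_n(gh^{-1})\varphi_n(h)z\ne\varphi_n(g)z$, or if $g\ne h$ and
$\varphi_n(gh^{-1})$ fixes $\varphi_n(h)z$. Since $\|h\|\le K$ and
$\|gh^{-1}\|\le2K$, Theorem~\ref{thm:quantitative} bounds the proportion of such
points by $(9/2+8)K^2/n$. So a proportion at least $1-\eps$ of the points are
bad for no pair.

For such a point $z$, the map $g\mapsto\varphi_n(g)z$ is injective on $E_{r+1}$,
and $\varphi_n(s)\varphi_n(h)z=\varphi_n(sh)z$ whenever $s\in S$ and
$h,sh\in E_{r+1}$. In both graphs, every vertex has exactly one incoming and
one outgoing edge with each label. The map therefore carries the edges at each
$g\in E_r$ bijectively onto the edges at $\varphi_n(g)z$, and so it restricts to
an isomorphism between the balls of radius $r$.
\end{proof}

\begin{remark}
In \cite[Theorem~6.1]{CJM}, both kinds of approximation to $V$ are obtained on a
set of $n^{2n}$ points, for a generating pair $S$ and some constant $C$,
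provided that
\[
  n\ge(2^{18Cr+1}-1)(2^{18Cr+2}-1)/\eps.
\]
Since $|Z|=n^{2n}$ and $|E_{r+1}|\le(2|S|+1)^{r+1}$, Corollary~\ref{cor:balls}
recovers that theorem. For sofic approximations it lowers the required value of
$n$ from exponential to quadratic in $r$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BMN}
C.~Bleak, F.~Matucci and M.~Neunh\"offer,
\emph{Embeddings into Thompson's group $V$ and $co\mathcal{CF}$ groups},
J. Lond. Math. Soc. (2) \textbf{94} (2016), 583--597.

\bibitem{CFP}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{CJM}
M.~Chaudkhari, K.~Juschenko and K.~Muliarchyk,
\emph{Thompson's groups are sofic}, arXiv:2610.25415 (2026).

\bibitem{ES}
G.~Elek and E.~Szab\'o,
\emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic
property}, Math. Ann. \textbf{332} (2005), 421--441.

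\bibitem{FSST}
M.~L. Fredman, R.~Sedgewick, D.~D. Sleator and R.~E. Tarjan,
\emph{The pairing heap: a new form of self-adjusting heap},
Algorithmica \textbf{1} (1986), 111--129.

\bibitem{GR}
L.~Glebsky and L.~M. Rivera,
\emph{Almost solutions of equations in permutations},
Taiwanese J. Math. \textbf{13} (2009), 493--500.

\bibitem{J17}
V.~F.~R. Jones,
\emph{Some unitary representations of Thompson's groups $F$ and $T$},
J. Comb. Algebra \textbf{1} (2017), 1--44.

\bibitem{J18}
V.~F.~R. Jones,
\emph{A no-go theorem for the continuum limit of a periodic quantum spin chain},
Comm. Math. Phys. \textbf{357} (2018), 295--317.

\bibitem{SS}
R.~Sauer and E.~Schesler,
\emph{Higher Brin--Thompson groups are Kazhdan},
with an appendix by F.~Fournier-Facio, arXiv:2610.09524 (2026).

\end{thebibliography}

\end{document}
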